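# Lower Bounds for Chomsky and Greibach Normal Form via DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A context-free grammar of size $N$ has a Chomsky normal form of size $O(N^2)$. If it has no chain rules and no $\varepsilon$-rules, then it has a Greibach normal form of size $O(N^3)$. We prove that both exponents are optimal, with lower bounds $\Omega(N^2/\log^5N)$ and $\Omega(N^3/\log^5N)$. For the Greibach normal form of arbitrary grammars we raise the exponent of the lower bound from $2$ to $7/2$; the known upper bound has exponent $4$. The bounds hold for every equivalent grammar in the normal form, however it is obtained. The chain rules in our examples resemble a technique of tree compression: we regard the alternatives of a nonterminal as a child sequence in a dag, and compress these sequences by a string grammar.

## 1 Introduction

Algorithms on context-free grammars often begin by converting the grammar into *Chomsky normal form* (CNF) or *Greibach normal form* (GNF). All steps of the conversion into CNF can be done with linear growth, except for the removal of *chain rules* $A\to B$. This step copies the alternatives of $B$ to $A$, and leads to size $O(N^2)$; see [8]. Blum and Koch [2] construct a GNF of size $O(N^3)$ if the input has no chain rules, or if chain rules are tolerated in the output. In general they obtain size $O(N^4)$.

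Can other constructions do better? Blum [1] proved that removing chain rules can require size $\Omega(N\log\log N)$. The exponent $3/2$ follows from the known gap between rectifier networks of depth two and of unbounded depth for Sylvester matrices; see [6]. Hromkovič and Schnitger [5] proved an almost quadratic bound for removing $\varepsilon$-transitions from finite automata over growing alphabets. Their bound requires the output to be an automaton, and grammars can be much smaller than automata. For GNF, Kelemenová [7] proved the bound $\Omega(N^2)$. These are the strongest earlier bounds that we know of.

The problem has an analogue in the work of Bousquet-Mélou, Lohrey, Maneth, and Noeth [3] on tree compression. The minimal dag of a tree shares subtrees, but stores each child sequence in full. They add a second level of sharing inside the child sequences, and show that sharing suffixes alone can save a quadratic amount. Chain rules provide the same second level for grammars. Consider
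$$S\to a_iA_i,\qquad A_i\to b_i\quad(1\le i\le n),\qquad A_i\to A_{i+1}\quad(1\le i<n).$$
The alternatives of $A_i$ form the list $b_i,\dots,b_n$. The chain rules share the suffixes of these lists, whose total length is quadratic.

This does not yet give a quadratic lower bound. A tree has a unique minimal dag, whereas a grammar can be reorganized. Indeed, halving the index range recursively gives a CNF of size $O(n\log n)$ for the example. We therefore use more general sharing, resembling the scheme of [3] in which the child sequences are compressed by an arbitrary straight-line string grammar. We apply this sharing to lists of orthogonal vectors, and put a permutation between consecutive lists. We then show that no reorganization helps.

**Greibach normal form.** A rule in GNF must name the first letter that it produces. This forces it to combine information from places that the original grammar treats separately. The effect gives a cubic bound by itself, and a larger one together with shared lists. Table 1 collects the results. The exponents match in the first three rows, and a gap remains in the last.

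| Input | Output | Lower bound proved here | Upper bound |
|---|---|---|---|
| arbitrary | CNF | $\Omega(N^2/\log^5N)$ | $O(N^2)$ [8] |
| no chain rules | GNF | $\Omega(N^3/\log^5N)$ | $O(N^3)$ [2] |
| arbitrary | GNF with chain rules | $\Omega(N^3/\log^5N)$ | $O(N^3)$ [2] |
| arbitrary | GNF | $\Omega(N^{7/2}/\log^{18}N)$ | $O(N^4)$ [2] |

*Table 1. Worst-case sizes of normal forms. The alphabet is part of the grammar and may grow with $N$.*

Two ingredients are known. The recursion in Lemma 1 is the usual small network for the Sylvester matrix [6]. Counting the words in which a nonterminal can occur is a standard method for grammar lower bounds; see, e.g., [4].

## 2 Grammars and normal forms

The *size* $|G|$ of a grammar $G$ is the sum of $1+|\alpha|$ over its rules $A\to\alpha$. Our context-free grammars have no $\varepsilon$-rules, and we tacitly delete useless symbols. A grammar is

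- in *CNF* if all rules have the form $A\to BC$ or $A\to a$,
- in *GNF* if all rules have the form $A\to aB_1\cdots B_k$ with $k\ge0$, and
- in *extended GNF* if each rule is a GNF rule or a chain rule.

A grammar without chain rules can be put into CNF with linear growth: introduce a nonterminal for each letter and split long right-hand sides.

*Gap* $g$ of a word is the place after its $g$-th letter. The *interval* $(g,h]$ consists of the positions $g+1,\dots,h$, and we also write $[g+1,h]$ for it. Each node of a derivation tree derives an interval, and so does each sequence of consecutive siblings.

We use two simple facts. First, a factor derived from a sequence $\beta$ of siblings can be *exchanged* for any other word derivable from $\beta$, and the result stays in the language. Second, if all words of the language have the same length, then each nonterminal derives words of only one length.

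## 3 Sharing lists of alternatives

Throughout, $d$ is a sufficiently large integer, $n=2^d$, and $V=\mathbb F_2^d$. We write $x\perp y$ if the inner product $x\cdot y$ is zero. The span of $R\subseteq V$ is $\langle R\rangle$, and $R^\perp$ is the space of vectors orthogonal to all of $R$. Thus $|R^\perp|=n/|\langle R\rangle|$.

**Lemma 1.** *Let a nonempty string $\alpha_x$ of grammar symbols be given for each $x\in V$. With rules of total size $O(nd+\sum_x|\alpha_x|)$ one can define nonterminals $O_y$, $y\in V$, such that $O_y$ generates the union of the languages of all $\alpha_x$ with $x\perp y$.*

*Proof.* Consider the dag in which the child sequence of $O_y$ is the sorted list of all $x\perp y$. We first compress these sequences. For bit strings $u,v$ with $|u|+|v|=d$ and a bit $b$, let $[u,v,b]$ be the sorted list of all $uz\in V$ with $z\cdot v=b$. For a bit $c$ we have the concatenation
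$$[u,cv,b]=[u0,v,b]\;[u1,v,b+c].$$
The list $[x,\varepsilon,0]$ consists of $x$, and $[x,\varepsilon,1]$ is empty. This is a straight-line string grammar of size $O(nd)$.

Now replace each equation $X=YZ$ by the chain rules $X\to Y$ and $X\to Z$. Add the rules $[x,\varepsilon,0]\to\alpha_x$, and put $O_y=[\varepsilon,y,0]$. ∎

*Example.* For $d=2$ we have $O_{11}\to[0,1,0]$ and $O_{11}\to[1,1,1]$. These lead to $\alpha_{00}$ and $\alpha_{11}$, respectively.

A grammar without chain rules could try to save space by treating a whole subspace at once. The following permutation prevents it from doing so for two consecutive lists.

**Lemma 2.** *There is a permutation $\pi$ of $V$ such that all subspaces $U,W$ satisfy*
$$|\pi(U)\cap W|\le\max\{2d^2,\;6|U||W|/n\}.$$

*Proof.* Choose $\pi$ uniformly at random. Fix $U,W$, and let $t$ be the least integer above the stated maximum. The probability that $|\pi(U)\cap W|\ge t$ is at most
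$$\binom{|U|}{t}\Big(\frac{|W|}{n}\Big)^t\le\Big(\frac{e|U||W|}{nt}\Big)^t\le2^{-t}<2^{-2d^2}.$$
Each subspace is spanned by $d$ vectors, so there are at most $2^{2d^2}$ pairs $U,W$. ∎

We fix such a $\pi$. Taking $U=\langle R\rangle$ and $W=\langle\pi(R)\rangle$ shows that
$$|R^\perp|\cdot|\pi(R)^\perp|\le 6n/|R|\qquad\text{for all }R\subseteq V\text{ with }|R|>2d^2.\tag{1}$$

A sequence of random variables in $V$ is *spread* if each of them, given any values of its predecessors, takes each value with probability at most $2/n$. The *density* of $T\subseteq V^k$ is $|T|/n^k$. Densities of conditions on disjoint groups of variables multiply.

**Lemma 3.** *Any $k$ distinct variables of a spread sequence lie in a given set of density $\delta$ with probability at most $2^k\delta$.*

*Proof.* By averaging, the bound $2/n$ also holds when we condition on only some predecessors. Hence each tuple has probability at most $(2/n)^k$. ∎

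## 4 The size of the Chomsky normal form

Over the alphabet $V$, let
$$L_d=\{x_1\cdots x_\ell\mid \ell\ge1,\ \pi(x_i)\perp x_{i+1}\text{ for }1\le i<\ell\}.$$
Apply Lemma 1 with $\alpha_x=T_x$, where $T_x$ has the rules $T_x\to x$ and $T_x\to xO_{\pi(x)}$. With start symbol $O_0$, this is a right-linear grammar of size $O(nd)$ for $L_d$.

**Lemma 4.** *Every CNF grammar $H$ for $L_d$ has size $\Omega(n^2/d^3)$.*

*Proof.* For a nonterminal $X$, let $F(X)$ be the span of the first letters of the words derivable from $X$. Let $E(X)$ be the span of the images under $\pi$ of their last letters. Suppose that $X$ derives $[i,j]$ in a derivation of $x_1\cdots x_\ell$. By exchange,
$$\begin{aligned}
\pi(x_{i-1})\in F(X)^\perp,\quad &x_i\in F(X)&&\text{if }i>1,\\
\pi(x_j)\in E(X),\quad &x_{j+1}\in E(X)^\perp&&\text{if }j<\ell.
\end{aligned}\tag{2}$$

Let $\ell=2d+3$. Choose $x_1$ uniformly in $V$, and each $x_{i+1}$ uniformly among the vectors orthogonal to $\pi(x_i)$. This sequence is spread. We consider three kinds of nodes that a derivation tree of this word may contain.

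*Kind 1: a nonterminal $X$ derives $[i,j]$ with $1<i<j<\ell$.* Each line of (2) is a condition of density $1/n$, and the four variables are distinct. For fixed $X,i,j$, the word has a derivation with such a node with probability at most $16/n^2$.

*Kind 2: a rule $X\to YZ$ derives $[i,\ell]$ with $1<i<\ell$, where $Y$ derives one letter and $|F(Z)|\le|F(X)|$.* Put $f=|F(X)|$ and $f'=|F(Z)|$. Applying (2) to $X$ and $Z$ gives
$$\pi(x_{i-1})\in F(X)^\perp,\qquad \pi(x_i)\in\pi(F(X))\cap F(Z)^\perp,\qquad x_{i+1}\in F(Z).$$
By Lemma 2, the number of such triples is at most
$$\frac nf\cdot\max\Big\{2d^2,\frac{6f}{f'}\Big\}\cdot f'\le2d^2n.\tag{3}$$
For a fixed rule and fixed $i$, the probability is thus at most $16d^2/n^2$.

*Kind 3: a rule $X\to YZ$ derives $[1,j]$ with $1<j<\ell$, where $Z$ derives one letter and $|E(Y)|\le|E(X)|$.* Here
$$\pi(x_{j-1})\in E(Y),\qquad \pi(x_j)\in\pi(E(Y)^\perp)\cap E(X),\qquad x_{j+1}\in E(X)^\perp.$$
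So (3) applies with $f=|E(X)|$ and $f'=|E(Y)|$, and gives the same probability bound.

We claim that every derivation tree has a node of one of these kinds. Suppose it has none of Kind 1. Let the children of the root derive $[1,k]$ and $[k+1,\ell]$. The left child of a node $[i,\ell]$ with $1<i<\ell$ must then derive a single letter. Hence all intervals $[i,\ell]$ with $k<i\le\ell$ belong to nodes. By symmetry, so do all $[1,j]$ with $1\le j\le k$.

One of these two paths has at least $d+2$ nodes. The dimension of $F$, respectively $E$, cannot increase strictly at every step down this path. This gives a node of Kind 2 or Kind 3, as claimed.

Summing over nonterminals, rules and positions yields
$$1\le|H|\,(16\ell^2+32d^2\ell)/n^2.\qquad∎$$

Choosing $d$ with $nd=\Theta(N)$ gives our first result.

**Theorem 5.** *For every sufficiently large $N$ there is a right-linear grammar of size at most $N$ such that every equivalent CNF grammar has size $\Omega(N^2/\log^5N)$. The same bound holds for every equivalent grammar without chain rules and $\varepsilon$-rules.*

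## 5 The size of the Greibach normal form

Both bounds in this section start from the same property of derivation trees.

**Lemma 6.** *Let $1\le a<\ell$, and consider a derivation tree for a word of length $\ell$ in an extended GNF grammar. It contains an application of a non-chain rule that starts at a position at most $a$, and in which a suffix of the right-hand side derives an interval $(g,g']$ with $g\ge a$ and $g'-g\ge(\ell-a)/a$.*

*Proof.* Contract the chain rules in the tree. The nodes whose intervals contain both $a$ and $a+1$ form a path $v_1,\dots,v_q$ from the root. Each produces its own first letter, so their starting positions differ and $q\le a$.

Let $g_t$ be the right end of $v_t$, and put $g_{q+1}=a$. For $t<q$, the children of $v_t$ after $v_{t+1}$ derive $(g_{t+1},g_t]$. Gap $a$ separates two children of $v_q$, so a suffix of its right-hand side derives $(a,g_q]$. These $q$ intervals partition $(a,\ell]$. Take the longest one. ∎

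### 5.1 Grammars without chain rules

Let $m=3d^2+4d$. For $u=u_1\cdots u_m\in\{0,1\}^m$, put $u_i=0$ for $i\le0$ and define
$$z(u)=u_{m-d+1}\cdots u_m\;\prod_{i=1}^m(u_{i-d}\,u_i).$$
We call the first $d$ letters the *prefix*, and the $i$-th factor of the product *pair $i$*. Each bit $u_i$ with $i\ge1$ occurs twice: in pair $i$, and in either pair $i+d$ or the prefix. Let $K_d$ be the set of all words $z(u)$.

The following rules generate $K_d$, where $b,c$ are bits, $|v|=d-1$, $|w|=d$ and $2\le i\le m$:
$$S\to w\,P_{m,w},\qquad P_{i,vc}\to P_{i-1,bv}\,b\,c,\qquad P_{1,0^{d-1}c}\to0\,c.$$
Indeed, $P_{i,w}$ generates the first $i$ pairs for all $u$ with $u_{i-d+1}\cdots u_i=w$. This grammar has size $O(nd^2)$ and no chain rules.

**Lemma 7.** *In every extended GNF grammar for $K_d$, the non-chain rules have total size at least $n^2/(12d)$.*

*Proof.* The words of $K_d$ have length $6d^2+9d$. Apply Lemma 6 with $a=3d$ to a derivation of $z(u)$. We obtain a rule, a suffix $\beta$ of its right-hand side, and one of $3d$ starting positions. These data determine the interval $I=(g,g']$ derived by $\beta$. We have $g\ge3d$ and $g'-g\ge2d+2$.

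Let $i_0,\dots,i_1$ be the pairs that lie entirely in $I$. There are at least $d$ of them, and $i_0\ge d+1$. The prefix is disjoint from $I$, and so are the pairs with index at most $i_0-2$ or at least $i_1+2$. Hence each of the $2d-2$ bits
$$u_{i_0-d},\dots,u_{i_0-2}\qquad\text{and}\qquad u_{i_1-d+2},\dots,u_{i_1}$$
has one occurrence inside $I$ and one outside.

If $z(u)$ and $z(u')$ yield the same data, then exchanging their factors on $I$ gives a word of $K_d$. So $u$ and $u'$ agree on these bits. Each choice of the data therefore accounts for at most a fraction $4/n^2$ of $K_d$. The number of choices is at most $3d$ times the total size of the non-chain rules. ∎

**Theorem 8.** *For every sufficiently large $N$ and $2\le\sigma\le N$ there is a CNF grammar of size $O(N)$ over at most $\sigma$ letters such that every equivalent extended GNF grammar has size $\Omega(\sigma N^2/\log^5N)$. For $\sigma=N$ this is $\Omega(N^3/\log^5N)$.*

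*Proof.* Choose $d$ with $nd^2=\Theta(N)$. Consider the words of $K_d$ in which each letter carries an arbitrary one of $s=\lfloor\sigma/2\rfloor$ colors. To generate them, replace each terminal $b$ of the above grammar by a nonterminal with one rule for each colored copy of $b$. The result has size $O(nd^2+s)$ and no chain rules, so it has a CNF of size $O(N)$.

Take an equivalent extended GNF grammar and fix a color. The chain rules, together with the rules whose terminal has this color, generate a copy of $K_d$. So Lemma 7 applies to each color. Different colors use disjoint sets of non-chain rules, and the total size is at least $sn^2/(12d)$. ∎

### 5.2 Grammars with chain rules

We now combine the two constructions. A *block for* $r\in V$ is a word
$$(r[1],s_1)\cdots(r[d],s_d)$$
over $\mathbb F_2\times V$, where $r[j]$ is the $j$-th bit of $r$ and $s_j\perp\pi(r)$ for all $j$. We call $s_j$ the *tag* of its letter. Let $M_d$ consist of the words
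$$r_{m+1}\,B_1\cdots B_m,$$
where $B_i$ is a block for $r_i$, the vector $r_{m+1}$ is a single letter, and $r_i\perp r_{i+1}$ for $1\le i\le m$. We refer to the first letter as block $m+1$. These words have length $\ell=1+md$. Put $\lambda=6d(d+2)+7d$, and let $m$ now be the least integer with
$$\frac{\ell-(d+2)}{d+2}\ge3(\lambda+3d).\tag{4}$$
Then $m=O(d^2)$ and $\ell=O(d^3)$.

**Lemma 9.** *$M_d$ has a grammar of size $O(nd^3)$.*

*Proof.* For each bit $c$, Lemma 1 gives nonterminals $O^c_y$ that generate the letters $(c,s)$ with $s\perp y$. The rule $C_r\to O^{r[1]}_{\pi(r)}\cdots O^{r[d]}_{\pi(r)}$ then generates the blocks for $r$.

For $i=1,\dots,m$, apply Lemma 1 with $\alpha_r=P^{i-1}_rC_r$, or $\alpha_r=C_r$ if $i=1$, and call the resulting nonterminals $P^i_y$. They generate the words $B_1\cdots B_i$ that satisfy the conditions between consecutive blocks and have $r_i\perp y$. Finally add $S\to yP^m_y$ for all $y\in V$. ∎

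Choose a random word of $M_d$ as follows. Pick $r_1,\dots,r_{m+1}$ in this order and then all tags, each uniformly among the values allowed by the earlier choices. These *variables* form a spread sequence.

A gap $g$ *lies in block $i$* if position $g$ does. It is a *boundary* if $g$ is the last position of the block, and *inner* otherwise. Let $g$ lie in block $i$, where $2\le i\le m$. A nonempty set $W\subseteq M_d$ *splits at $g$* if for all $w,w'\in W$ there is a word in $M_d$ that agrees

- with $w$ on block $i-1$ and on block $i$ up to $g$, and
- with $w'$ on the rest of block $i$ and on block $i+1$.

**Lemma 10.** *Let $W$ split at a gap $g$ in block $i$. Then the following hold for the words of $W$.*

1. *The triple $(r_{i-1},r_i,r_{i+1})$ lies in a set of density at most $1/n$.*
2. *If $g$ is a boundary, then $r_i\in U$ and $r_{i+1}\in U^\perp$ for a fixed subspace $U$.*
3. *Suppose that $g$ is inner and that $r_i$ takes more than $4d^4$ values. Let $s,s'$ be any tags of block $i$ to the left and to the right of $g$, respectively. Then $(r_{i-1},r_i,r_{i+1},s,s')$ lies in a set of density at most $6/n^2$.*

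*Proof.* The gap divides the bits of $r_i$ into a left part and a possibly empty right part. Let $A$ and $B$ be the sets of values of these parts on $W$. Consider a word of $W$ with $r_i=ab$, where $a\in A$ and $b\in B$. Combining it with the other words of $W$ shows that
$$r_{i+1}\in(Ab)^\perp,\qquad r_{i-1}\in(aB)^\perp,$$
and, for inner $g$, that $s'\in\pi(Ab)^\perp$ and $s\in\pi(aB)^\perp$.

So there are at most $|A||B|\cdot(n/|A|)(n/|B|)=n^2$ triples, which proves part 1. For part 2 take $U=\langle A\rangle$.

In part 3 we have $|A|>2d^2$ or $|B|>2d^2$, and the two cases are symmetric. In the first, (1) leaves at most $6n/|A|$ choices for $(r_{i+1},s')$ once $ab$ is given. There are at most $n/|B|$ choices for $r_{i-1}$ and $n$ for $s$. This gives at most $6n^3$ of the $n^5$ tuples. ∎

Fix a GNF grammar $H$ for $M_d$. A *piece* $p$ consists of

- an interval $(g,g']$ with $g\ge d+2$ and $g'-g\ge4d$, and
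- either a nonterminal, or a rule with a marked suffix of its right-hand side (possibly all of it).

A derivation tree *contains* $p$ if the nonterminal, or the suffix in an application of the rule, derives exactly this interval. Let $W(p)$ be the set of words that have such a tree; we consider only pieces for which it is nonempty. The *cuts* of $p$ are $g$, $g'$, and the gaps between its symbols. They depend only on $p$, since all words of $M_d$ have the same length.

**Lemma 11.** *$W(p)$ splits at every cut $h$ of $p$.*

*Proof.* Let $w,w'\in W(p)$, and let $h$ lie in block $i$. If $h-g\ge2d$, exchange the factor of $w'$ on $(g,h]$ for that of $w$. This interval contains block $i-1$ and block $i$ up to $h$, and it does not contain the first letter.

Otherwise $g'-h>2d$. Then $(h,g']$ contains the rest of block $i$ and all of block $i+1$. Exchange the factor of $w$ on this interval for that of $w'$. ∎

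Call $p$ *rare* if, on $W(p)$, some tuple of at most $12$ variables lies in a set of density at most $4d^4n^{-7/2}$. As $d$ is large, density $16d^8n^{-4}$ suffices.

**Lemma 12.** *Every derivation tree of $H$ contains a rare piece.*

*Proof.* Suppose that some tree contains none. Note that cuts at distance at least $3d$ give disjoint triples in Lemma 10(1).

*Step 1: a long node.* By (4) and Lemma 6 with $a=d+2$, the tree contains a piece of length at least $3(\lambda+3d)$. Suppose each of its symbols derives fewer than $\lambda$ letters. Going from left to right, we then find four cuts at mutual distance at least $3d$. They give density at most $n^{-4}$, so the piece is rare. Hence there is a node $v_0$ whose interval $(g_0,g_0']$ has length at least $\lambda$, with $g_0\ge d+2$.

*Step 2: a path of long nodes.* Suppose that $v_t$ derives $(g_t,g_t']$, of length at least $7d$. Let $p_t$ be the piece given by the entire right-hand side of its rule. On $W(p_t)$ we have two *basic conditions*, each of density at most $1/n$:

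- the tag at position $g_t+1$ is fixed, since the rule names this letter;
- the triple at the cut $g_t'$ is restricted by Lemma 10(1).

If $p_t$ had a cut at distance at least $3d$ from both ends, then this cut and $g_t$ would bring the density down to $n^{-4}$. So there is no such cut, and some child $v_{t+1}$ satisfies
$$g_t<g_{t+1}<g_t+3d,\qquad g'_{t+1}>g'_t-3d.$$
By the choice of $\lambda$ we obtain nodes $v_0,\dots,v_{d+2}$, all of length at least $7d$. The triple at $g_t'$ is disjoint from the triples at $g_t$ and $g_{t+1}$.

For $t\ge1$, let $q_t$ be the piece given by the nonterminal at $v_t$. Then $W(q_t)$ contains both $W(p_{t-1})$ and $W(p_t)$.

*Step 3: inner gaps.* Let $1\le t\le d+2$, and let $g_t$ be an inner gap of block $i$. Suppose that $r_i$ takes more than $4d^4$ values on $W(q_t)$. We apply Lemma 10(3) to this set.

If the block has at least two letters to the right of $g_t$, choose $s'$ different from the tag fixed by $p_t$. With the basic conditions, $p_t$ then has density at most $6n^{-4}$. Otherwise the block has at least two letters to the left of $g_t$. Choose $s$ different from the tag fixed by $p_{t-1}$, and the same bound follows for $p_{t-1}$. Both cases give a rare piece. So $r_i$ takes at most $4d^4$ values.

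Together with Lemma 10(2), this shows that each $g_t$ with $1\le t\le d+2$ imposes a *gap condition* of density at most $4d^4/n$ on $W(q_t)$. If $g_t$ lies in block $i$, the condition concerns only $r_i$ when $g_t$ is inner, and only $(r_i,r_{i+1})$ when it is a boundary.

*Step 4: passing a boundary.* Let $h$ be the first boundary greater than $g_1$, say the end of block $i$. Let $t$ be least with $g_t\ge h$. Then $2\le t\le d+1$. A gap condition to the left of $h$ involves only variables $r_j$ with $j\le i$. One to the right of $h$ involves only variables $r_j$ with $j\ge i+1$.

If $g_t>h$, then $p_{t-1}$ is subject to its basic conditions and to the gap conditions of $g_{t-1}$ and $g_t$. These concern disjoint variables, so the density is at most $16d^8n^{-4}$.

If $g_t=h$, let $U$ be the subspace given by Lemma 10(2) for $W(q_t)$. There are two cases.

- If $|U|\ge\sqrt n$, use for $p_{t-1}$ its basic conditions, the gap condition of $g_{t-1}$, and $r_{i+1}\in U^\perp$.
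- If $|U|<\sqrt n$, use for $p_t$ its basic conditions, the gap condition of $g_{t+1}$, and $r_i\in U$.

In both cases the variables are disjoint, and the density is at most $n^{-2}\cdot(4d^4/n)\cdot n^{-1/2}$. So the tree contains a rare piece, a contradiction. ∎

**Theorem 13.** *For every sufficiently large $N$ there is a grammar of size at most $N$ such that every equivalent GNF grammar has size $\Omega(N^{7/2}/\log^{18}N)$.*

*Proof.* There are at most $2\ell|H|$ pieces. By Lemma 12, the sets $W(p)$ of the rare pieces cover $M_d$. By Lemma 3, each has probability $O(d^4n^{-7/2})$. Hence $|H|=\Omega(n^{7/2}/d^7)$. Now use Lemma 9 and choose $d$ with $nd^3=\Theta(N)$. ∎

## 6 Conclusion and future work

Up to polylogarithmic factors, the worst-case size of the Chomsky normal form is $N^2$, already for right-linear input. The worst-case size of the Greibach normal form is $N^3$ in the same sense, if the input has no chain rules or the output may have them. The lower bounds for the Greibach normal form hold for finite languages.

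Three questions remain.

1. We have not determined the exponent for converting arbitrary grammars into GNF. It lies between $7/2$ and $4$. Our proof loses the factor $\sqrt n$ in Step 4 of Lemma 12, where both $U$ and $U^\perp$ may have dimension $d/2$.
2. Theorems 5 and 13 use growing alphabets. Coding letters in binary gives a grammar several steps in which to traverse the shared lists, so these proofs do not cover fixed alphabets.
3. We have not optimized the logarithmic factors, and we do not know whether size $o(N^2)$ is always attainable for CNF.
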